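\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{criterion}{Criterion}
\newtheorem{remark}{Remark}
\newcommand{\qm}{\mathord{?}}

\begin{document}
\title{Minkowski's question mark measure is UST--regular:\\ a proof by irrational rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the Ullman--Stahl--Totik regularity of Minkowski's question mark measure from two elementary facts: $2^q\,\qm(p/q)$ is an integer, and the multiples of an irrational number are dense modulo one.

{\em keywords: Minkowski question mark function; Regular Measures; Kronecker's theorem}\\
{\em MATH Subj. Class. 42C05; 11A55; 11J71; 26A30}
\end{abstract}

\section{Introduction and statement of the main results}

The question mark function, which Minkowski presented in 1904 \cite{minko}, is a homeomorphism of $[0,1]$ that turns rational numbers into dyadic ones. If $x$ has the continued fraction expansion $[a_1,a_2,\ldots]$ and $N_j=a_1+\cdots+a_j$, its value is
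\begin{equation}
 \qm(x)=\sum_{j\ge1}(-1)^{j+1}\,2^{1-N_j},
 \label{eq-series}
\end{equation}
the sum being finite for rational $x$ and empty for $x=0$. It is classical that this function is continuous, strictly increasing and singular \cite{denjoy,salem}. Minkowski's question mark measure is the probability measure $\mu$ with $\mu([a,b])=\qm(b)-\qm(a)$ for $0\le a\le b\le 1$. Its support is $[0,1]$.

Let $\gamma_j>0$ be the leading coefficient of the orthonormal polynomial of degree $j$ of a measure with support $[0,1]$. The measure is {\em regular} in the sense of Ullman, Stahl and Totik \cite{ullman,stahl} when $\gamma_j^{-1/j}$ converges to $1/4$, the capacity of the interval. A standard sufficient condition is the following \cite[Thm.~4.2.7]{stahl}, in which $\lambda$ is Lebesgue measure.

\begin{criterion}[$\lambda^*$]
Let $\mu$ be a probability measure with support $[0,1]$, and put
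\[
 \Lambda_n(\eta)=\{x\in[0,1] : \mu([x-1/n,x+1/n])\ge e^{-\eta n}\}.
\]
If $\lambda(\Lambda_n(\eta))\to1$ as $n\to\infty$, for each $\eta>0$, then $\mu$ is regular.
\end{criterion}

Dresse and Van Assche \cite{dresse} raised the question of regularity for Minkowski's measure. Mantica conjectured a positive answer from numerical evidence \cite{mantica17} and proved it in \cite{mantica16}. The purpose of this note is a short proof of his theorem.

\begin{theorem}
\label{teo-1}
Criterion $\lambda^*$ holds for Minkowski's question mark measure, which is therefore regular.
\end{theorem}

The earlier proofs regard $\mu$ as the invariant measure of the Iterated Function System formed by the maps $x/(1+x)$ and $1/(2-x)$, and they estimate how long compositions of these maps contract. Mantica \cite{mantica16} identifies the resulting partitions with the Stern--Brocot ones and bounds the number of intervals of order $n$ that are longer than $\alpha/n$. Mantica and Totik \cite{mt} add a second proof, through a theorem on weakly contractive systems with neutral fixed points. The most recent and closest work is by Okamura \cite{okamura}, who extends that theorem. He obtains the rough bound $\mu([x-r,x+r])\ge e^{-C/r}$ from the mesh of the partitions, shows that the Lipschitz constants of the compositions along the address of a typical $x$ tend to zero, and uses self--similarity to make $C$ arbitrarily small at $x$.

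Our proof needs no maps, partitions or symbolic coding, and it counts nothing. In Section \ref{sec-2}, {\bf Lemma \ref{lem-1}} reads off from eq.~(\ref{eq-series}) that {\em an interval containing two fractions of denominator at most $Q$ has mass at least $2^{-Q}$}. In Section \ref{sec-3}, {\bf Lemma \ref{lem-2}} uses the rotation by $x$ to {\em find two fractions within $1/n$ of an irrational $x$, with denominators at most $\eta n+O(1)$}. {\bf Theorem \ref{teo-1}} is then immediate.

Both ingredients are old. The first is a quantitative form of Minkowski's observation that rationals have dyadic images, and the second is the uniform recurrence of irrational rotations. The final step, from a pointwise bound to Criterion $\lambda^*$ by dominated convergence, is the same as in \cite{okamura}. Our contribution is to see that these facts suffice. The argument is arithmetical, so it does not replace the theorems on general systems in \cite{mt,okamura}.

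Section \ref{sec-4} is a supplement and is not used in the proof. It shows that Lemma \ref{lem-1} also gives the rate $O(1/n)$ found in \cite{mantica16} for the measure of the exceptional set, as well as the estimate $\gamma_j^{-1/j}=1/4+O(j^{-1/4})$. Convergence at a power--law rate was observed numerically in \cite{mantica17}.

\section{Minkowski's question mark measure and rational numbers}
\label{sec-2}

Fractions have positive denominators and need not be in lowest terms.

\begin{lemma}
\label{lem-1}
If $a<b$ are fractions in $[0,1]$ whose denominators do not exceed the integer $Q$, then $\mu([a,b])\ge2^{-Q}$.
\end{lemma}

\noindent{\em Proof.}
Let $[a_1,\ldots,a_k]$ be a nonzero fraction in $[0,1]$ with denominator at most $Q$. The denominators of its convergents satisfy $q_0=1$, $q_1=a_1$ and, for $j\ge2$,
\[
 q_j=a_jq_{j-1}+q_{j-2}\ \ge\ a_jq_{j-1}+1\ \ge\ q_{j-1}+a_j .
\]
Hence $N_k\le q_k\le Q$, and every term in eq.~(\ref{eq-series}) is an integer multiple of $2^{-Q}$. Since also $\qm(0)=0$, the difference $\qm(b)-\qm(a)$ is an integer multiple of $2^{-Q}$. It is positive, because $\qm$ is strictly increasing. $\Box$

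\section{Proof of regularity}
\label{sec-3}

Recall Kronecker's theorem: if $x$ is irrational, the points $x,2x,3x,\ldots$ are dense in the circle $\mathbf R/\mathbf Z$ \cite[Thm.~439]{hw}.

\begin{lemma}
\label{lem-2}
Let $x\in(0,1)$ be irrational and $0<\eta<1$. There is an integer $L$ such that, for every $n\ge1$, the interval $[x-1/n,x+1/n]\cap[0,1]$ contains two distinct fractions with denominators at most $\eta n+L$.
\end{lemma}

\noindent{\em Proof.}
Cut the circle into finitely many arcs shorter than $\eta/2$, and choose $L$ so that $x,2x,\ldots,Lx$ visit all of them. These $L$ points meet every open arc of length $\eta$. So do any $L$ consecutive multiples of $x$, since they form a rotated copy of the same set. Among the $L$ integers in $(\eta n,\eta n+L]$ there are therefore $q$ and $q'$ with
\[
 0<qx-\lfloor qx\rfloor<\eta,\qquad 0<\lceil q'x\rceil-q'x<\eta .
\]
Divide by $q$ and $q'$, which exceed $\eta n$, to get
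\[
 x-\frac1n<\frac{\lfloor qx\rfloor}{q}<x<\frac{\lceil q'x\rceil}{q'}<x+\frac1n .
\]
Both fractions lie in $[0,1]$, because $0<x<1$. $\Box$

\medskip
\noindent{\em Proof of Theorem \ref{teo-1}.}
The sets $\Lambda_n(\eta)$ are closed and increase with $\eta$, so we may assume $\eta<1$. If $x\in(0,1)$ is irrational, the two lemmas give
\[
 \mu([x-1/n,x+1/n])\ \ge\ 2^{-\eta n-L},
\]
with $L$ independent of $n$. Since $2<e$, the right side exceeds $e^{-\eta n}$ for all large $n$. Thus the indicator function of $\Lambda_n(\eta)$ tends to one at every irrational point of $[0,1]$, and $\lambda(\Lambda_n(\eta))\to1$ by dominated convergence. This is Criterion $\lambda^*$, and regularity follows. $\Box$

\begin{remark}
Some points must be excluded: $\mu([0,1/n])=2^{1-n}$, so that $0\notin\Lambda_n(\eta)$ when $\eta<\log2$ and $n$ is large.
\end{remark}

\section{Rates of convergence}
\label{sec-4}

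The proof of Theorem \ref{teo-1} is complete. To make it quantitative, replace Kronecker's theorem by Dirichlet's: for any real $y$ and any integer $Q\ge1$ there are integers $p,q$ with $1\le q\le Q$ and $|qy-p|<1/Q$ \cite[\S11.3]{hw}.

\begin{proposition}
\label{prop-1}
For $r>0$ and any integer $Q\ge1$,
\[
 \lambda\bigl(\{x\in(0,1):\mu([x-r,x+r])<2^{-Q}\}\bigr)\le\frac{8}{rQ^2}.
\]
In particular, $1-\lambda(\Lambda_n(\eta))\le 8n/\lfloor\eta n\rfloor^2$ when $\eta n\ge1$.
\end{proposition}

\noindent{\em Proof.}
Let $F$ be the set of fractions in $[0,1]$ with denominator at most $Q$, and let $x$ belong to the set in the statement. By Lemma \ref{lem-1}, one of the intervals $(x-r,x)$ and $(x,x+r)$ is disjoint from $F$. That interval lies in $[0,1]$, because $0,1\in F$, and its midpoint $y=x\pm r/2$ is at distance at least $r/2$ from $F$. Take $p,q$ from Dirichlet's theorem. Then $0\le p\le q$, so $p/q\in F$ and $qr/2\le|qy-p|<1/Q$. Hence $y$ belongs to
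\[
 Y=\bigcup_{1\le q<2/(rQ)}\{z\in[0,1]:\operatorname{dist}(qz,\mathbf Z)<1/Q\}.
\]
Each set in this union has measure at most $2/Q$, so $\lambda(Y)\le4/(rQ^2)$. The first claim follows, since $x$ lies in one of the two translates $Y\pm r/2$. For the second, take $r=1/n$ and $Q=\lfloor\eta n\rfloor$. $\Box$

\medskip
One can now obtain regularity without quoting Criterion $\lambda^*$. As is usual in proofs of such mass criteria (compare \cite[Ch.~4]{stahl}), we show that a monic polynomial is large on a set that carries enough mass. We use P\'olya's inequality \cite{polya}: if $P$ is a real monic polynomial of degree $j\ge1$ and $t>0$, then $\lambda(\{x\in\mathbf R:|P(x)|\le t^j\})\le4t$.

\begin{proposition}
\label{prop-2}
For every $j\ge1$, the leading coefficients of Minkowski's measure satisfy
\[
 \tfrac12\,4^j\le\gamma_j\le4^j\exp(12\,j^{3/4}).
\]
\end{proposition}

\noindent{\em Proof.}
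The number $1/\gamma_j$ is the least $L^2(\mu)$ norm of a real monic polynomial of degree $j$. The monic Chebyshev polynomial of $[0,1]$ has supremum norm $2\cdot4^{-j}$, which gives the lower bound.

For the upper bound, let $P$ be the minimizer and put
\[
 \delta=\tfrac12\,j^{-1/4},\qquad t=\frac{1-\delta}4,\qquad r=\frac{\delta}{12j},\qquad Q=\lceil28\,j^{3/4}\rceil .
\]
By P\'olya's inequality, $E=\{x\in[0,1]:|P(x)|>t^j\}$ has Lebesgue measure at least $\delta$. The equation $|P|=t^j$ has at most $2j$ real solutions, so $E$ consists of at most $2j+1\le3j$ intervals. The points $x$ with $[x-r,x+r]\subset E$ therefore form a set of measure at least $\delta-6jr=\delta/2$.

Since $Q^2>768\,j^{3/2}=16/(r\delta)$, we have $8/(rQ^2)<\delta/2$. By Proposition \ref{prop-1}, one of these points satisfies $\mu([x-r,x+r])\ge2^{-Q}$. Consequently
\[
 \gamma_j^{-2}=\int P^2\,d\mu\ \ge\ t^{2j}\mu(E)\ \ge\ 4^{-2j}(1-\delta)^{2j}\,2^{-Q}.
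\]
Finally, $(1-\delta)^{-j}\le e^{2\delta j}=\exp(j^{3/4})$ because $\delta\le1/2$, and $2^{Q/2}\le\exp(11\,j^{3/4})$ because $Q\le29\,j^{3/4}$. $\Box$

\end{document}
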